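\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
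\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\title[Isotriviality of log smooth families]{Isotriviality of log smooth families of pairs of non-negative Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a log smooth family of klt pairs of non-negative Kodaira dimension over a special quasi-projective base is isotrivial up to crepant birational equivalence of minimal models, and that both Kebekus--Kov\'acs inequalities hold for such families over any base. Wei and Wu proved this for pairs of log general type, and Taji for empty boundary. Our results extend to log canonical pairs whose Iitaka fibration has klt general fiber. For arbitrary log canonical pairs of non-negative Kodaira dimension we prove one of the two inequalities. We disprove the other, together with isotriviality, by a family of log Calabi--Yau threefolds over an elliptic curve.
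\end{abstract}

\maketitle

\section{Introduction}

Let $f_V\colon (U,D^U)\to V$ be a log smooth family of pairs over a smooth complex quasi-projective variety. Thus $f_V$ is projective with connected fibers, $D^U$ has simple normal crossing (snc) support and rational coefficients in $[0,1]$, and $U$ and all strata of $D^U$ are smooth over $V$. We assume throughout that the geometric generic fiber $(F,D)$ satisfies $\kappa(K_F+D)\ge 0$. It then has a good minimal model (see Remark \ref{R:abundance}).

Call two such pairs \emph{log birational} if their good minimal models are crepant birational. Up to a countable ambiguity, the log birational classes of the very general fibers of $f_V$ are parametrized by a rational fibration $\mu\colon V\dashrightarrow M$ (Lemma \ref{L:moduli}). We set
$$\Var(f_V):=\dim M .$$
This is Viehweg's variation \cite{Vie83} if $D^U=0$, and that of Kov\'acs and Patakfalvi \cite{KP17} if the fibers are of log general type. We fix a log smooth compactification $(Y,E^Y)$ of $V$ and write $\bar\kappa(V)=\kappa(K_Y+E^Y)$.

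We say that $f_V$ has \emph{klt Iitaka fibers} if, on a good minimal model of $(F,D)$, the general fiber of the Iitaka fibration is a klt pair. This is automatic when the coefficients of $D^U$ are less than $1$, and also when $K_F+D$ is big.

\begin{theorem}\label{T:KK}
In this setting:
\begin{enumerate}
\item if $\bar\kappa(V)\ge 0$ and $f_V$ has klt Iitaka fibers, then $\bar\kappa(V)\ge\Var(f_V)$;
\item if $\bar\kappa(V)=-\infty$, then $\dim V>\Var(f_V)$.
\end{enumerate}
\end{theorem}

In particular, both inequalities hold for all klt families. One would like to drop the extra hypothesis in (1), but this is impossible.

\begin{theorem}\label{T:example}
There is a log smooth family $f_V\colon(U,D^U)\to V$ of threefolds over an elliptic curve with $\Var(f_V)=1$, in which every $D_v$ is an abelian surface and $K_{U_v}+D_v\sim 0$.
\end{theorem}

For canonically polarized manifolds, Theorem \ref{T:KK} was conjectured by Kebekus and Kov\'acs \cite{KK08}, and isotriviality over special bases by Campana \cite{Cam11}. Taji \cite{Taj16} proved both, building on work of Viehweg--Zuo \cite{VZ02}, Jabbusch--Kebekus \cite{JK11} and Campana--P\u aun. Popa and Schnell \cite{PS17} treated families of maximal variation whose fibers have good minimal models. For arbitrary variation, Wei and Wu \cite{WW19,WW20} settled the case of pairs of log general type, and Taji \cite{Taj20} the case $D^U=0$, in both cases for fibers with good minimal models. Theorem \ref{T:KK} contains these two results.

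The later results for pairs that we know of concern maximal variation and retain a polarization. They treat stable pairs over stacks \cite{CMZ26}, and stable minimal models, where a polarizing divisor is part of the family \cite{SZ23}. The closest predecessor of Theorem \ref{T:example} is \cite{BFPT24}, which shows that the Albanese map of a log canonical Calabi--Yau pair need not be birationally isotrivial. Like those authors, we start from rational surfaces containing a fixed elliptic curve. Our problem is to keep the family log smooth.

\begin{remark}\label{R:abundance}
By the recent preprints \cite{Ope26} and \cite[Theorem 1.1]{HJL26}, every projective log canonical (lc) pair with pseudo-effective log canonical divisor has a good minimal model. We use this only to supply the minimal models that occur in our statements, and to pass from pseudo-effectivity of $K_Y+E^Y$ to $\bar\kappa(V)\ge0$ in Theorem \ref{T:KK}(2) when the Iitaka fibers are not klt. If the existence of those models is taken as a hypothesis, everything else is independent of these preprints.
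\end{remark}

Theorem \ref{T:KK} is deduced from the following statement. Campana's notions are recalled in \S\ref{SS:Campana}.

\begin{theorem}\label{T:isotri}
\leavevmode
\begin{enumerate}
\item If $f_V$ has klt Iitaka fibers, then the fibration $\mu$ is of general type. Hence $\Var(f_V)=0$ if $V$ is special.
\item With no condition on the Iitaka fibers, $\Var(f_V)=\dim V$ implies that $K_Y+E^Y$ is pseudo-effective.
\end{enumerate}
\end{theorem}

Over a projective base we can also bound the failure of Theorem \ref{T:KK}(1). Write $\tilde q(W)$ for the largest irregularity of a finite cover of $W$ that is \'etale in codimension one.

\begin{coro}\label{C:proj}
Suppose that $V$ is projective with $\kappa(V)\ge0$, and let $W$ be a terminal minimal model of a very general fiber of its Iitaka fibration. Then, with no condition on the Iitaka fibers of $f_V$,
$$\Var(f_V)\le\kappa(V)+\tilde q(W).$$
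\end{coro}

Equality holds in Theorem \ref{T:example}. We do not prove an analogue for non-compact $V$. All the positive results above come from two versions of the Viehweg--Zuo sheaf.

\begin{theorem}\label{T:VZ}
Assume that $\Var(f_V)>0$.
\begin{enumerate}
\item Suppose that $f_V$ has klt Iitaka fibers. Let $M$ be an adapted model (Definition \ref{D:adapted}) and $H$ an ample line bundle on $M$. Then for some $i,j>0$ there is a nonzero rational section of $\Sym^i\Omega_M\otimes H^{-j}$, with at most logarithmic poles in codimension one, that pulls back to an inclusion
$$\mu^*H^j\subset\Sym^i\Omega_Y(\log E^Y).$$
\item In all cases $\Omega_Y(\log E^Y)$ is pseudo-effective. That is, for $H$ ample on $Y$ and every $\epsilon>0$, there are $i,j>0$ with $j\le\epsilon i$ and
$$H^0(Y,\Sym^i\Omega_Y(\log E^Y)\otimes H^j)\neq0 .$$
\end{enumerate}
\end{theorem}

The Higgs sheaves in the proof are those of \cite{VZ02}, and the descent to $M$ follows the plan of \cite{JK11,WW20,Taj20}. In place of a moduli space of stable pairs we use a Torelli-type argument. If the Higgs field kills suitable roots of pluricanonical forms, then the minimal models deform trivially locally over the base of their Iitaka fibration. Such deformations produce only countably many log birational classes. For (1) this gives a big determinant of a direct image. For (2), where no such positivity is available, we work with mixed Hodge structures and weak positivity alone.

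\subsection*{Structure of the paper}
Section \ref{S:fib} constructs $\mu$ and derives Theorems \ref{T:KK} and \ref{T:isotri} and Corollary \ref{C:proj} from Theorem \ref{T:VZ}. Section \ref{S:Higgs} attaches Higgs bundles to pluricanonical forms. Section \ref{S:geom} contains the Torelli-type results, which are used in Section \ref{S:VZ} to prove Theorem \ref{T:VZ}. Section \ref{S:example} proves Theorem \ref{T:example}.

\section{Fibrations and log birational equivalence}\label{S:fib}

\subsection{Fibrations of general type in the sense of Campana}\label{SS:Campana}
A \emph{fibration} of $V$ is a dominant rational map $\mu\colon V\dashrightarrow M$ with irreducible general fiber. Put $p=\dim M$, and let $\cL_\mu$ be the saturation of $\mu^*\omega_M$ in $\Omega^p_Y(\log E^Y)$. The fibration is \emph{of general type} if $\kappa(\cL_\mu)=p$, and $V$ is \emph{special} if it has no such fibration with $p>0$. These definitions are equivalent to those using neat models; see \cite{Cam11} and the summary in \cite[\S3]{Cam22}. Campana's additivity theorem (\emph{loc.\ cit.}) gives
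\begin{equation}\label{E:add}
\mu\text{ of general type and }\bar\kappa(V)\ge0\quad\Longrightarrow\quad\bar\kappa(V)\ge p .
\end{equation}

Take $M$ smooth and projective. For a prime divisor $Q\subset M$, let $m_Q$ be the minimum of $\ord_G(\mu^*Q)$ over the prime divisors $G\subset Y$ that dominate $Q$ and are not in $E^Y$. Put $m_Q=\infty$ if there is no such $G$, and set $\Delta=\sum(1-1/m_Q)Q$.

\begin{definition}\label{D:adapted}
The model $M$ is \emph{adapted} if the image of every prime divisor of $Y$ has codimension at most one in $M$, and $\Delta$ has snc support.
\end{definition}

Flattening achieves the first condition. Further blow-ups of $M$ preserve it and achieve the second.

\begin{lemma}\label{L:orbifold}
If there is a section $\alpha$ as in Theorem \ref{T:VZ}(1), then $\mu$ is of general type.
\end{lemma}
\begin{proof}
Near the generic point of $Q=\{z_1=0\}$ write
$$\alpha=\sum_I c_I\,(dz_1/z_1)^{i_1}dz_2^{i_2}\cdots dz_p^{i_p}.$$
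Suppose that $m_Q$ is finite and is computed by $G=\{y=0\}$. At the generic point of $G$, the forms $y\,\mu^*(dz_1/z_1),\mu^*dz_2,\dots,\mu^*dz_p$ are part of a frame of $\Omega_Y$. Hence $\ord_Qc_I\ge i_1/m_Q$. For $m_Q=\infty$ this inequality is the assumption on the poles of $\alpha$.

Thus $\alpha$ embeds $H^j$ in the sheaf of orbifold symmetric differentials of $(M,\Delta)$. The existence of a big line bundle in that sheaf implies that $K_M+\Delta$ is big \cite[Theorem 5.2]{Taj16}. Finally, sections of multiples of $K_M+\Delta$ pull back to sections of powers of $\cL_\mu$. This is checked along the prime divisors of $Y$, where it follows from the definition of $m_Q$.
\end{proof}

\subsection{The moduli fibration}
Choose a countable algebraically closed field $k\subset\bbC$ over which $f_V$ is defined. A point of $V(\bbC)$ is \emph{generic} if it lies on no proper subvariety defined over $k$. For generic $v,w$, write $v\sim w$ if the fibers over them are log birational. The group $\Aut(\bbC/k)$ preserves this relation and is transitive on generic points.

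\begin{lemma}\label{L:moduli}
There is a fibration $\mu\colon V\dashrightarrow M$ such that generic points in the same fiber are equivalent, and each equivalence class meets only countably many fibers.
\end{lemma}
\begin{proof}
For generic $w$ put $L_w=\bigcap_{u\sim w}\overline{k(u)}$. This subfield of $\overline{k(w)}$ is algebraically closed and stable under the Galois group of $k(w)$. It is therefore the algebraic closure of $L_w\cap k(w)$. The latter, viewed in $k(V)\simeq k(w)$, defines a fibration $\mu$ with $L_u=\overline{k(\mu(u))}$ for all generic $u$. Equivalent points have the same countable field $L_u$, which gives the second property.

Choose $v\sim w$ with $d=\operatorname{trdeg}(k(v,w)/k(v))$ maximal. Let $Z$ be the smallest subvariety over $\overline{k(v)}$ containing $w$. It has dimension $d$, and its very general points are equivalent to $v$. Given $u\sim v$, take $w'\in Z$ generic over $\overline{k(u,v)}$. The smallest subvariety over $\overline{k(u)}$ containing $w'$ contains $Z$. It has dimension at most $d$ because $w'\sim u$, so it equals $Z$.

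Hence $Z$ is defined over $L_w$, and so is the closure of the fiber of $\mu$ through $w$. Thus $w$ is equivalent to the very general points of its fiber. By transitivity of $\Aut(\bbC/k)$ the same holds for every generic point, which gives the first property.
\end{proof}

These properties determine the very general fibers of $\mu$, and hence $\mu$ itself up to birational equivalence.

\subsection{From Viehweg--Zuo sheaves to the main theorems}

\begin{proof}[Proof of Theorem \ref{T:isotri}]
We may assume $\Var(f_V)>0$. Part (1) follows from Theorem \ref{T:VZ}(1) and Lemma \ref{L:orbifold}.

For (2) we use induction on $\dim V$, in the manner of \cite{Sch17}. If $K_Y+E^Y$ is not pseudo-effective, it is negative on a movable class $\gamma$. The maximal $\gamma$-destabilizing subsheaf $\cF\subset\cT_Y(-\log E^Y)$ then has positive slope $c$. If $\cF$ is the whole sheaf, then $\Sym^i\Omega_Y(\log E^Y)$ is semistable of slope $-ic$. This contradicts Theorem \ref{T:VZ}(2).

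Otherwise we apply \cite[Theorem 1.4]{CP19}; see also \cite[\S\S3--5]{Sch17}. It says that $\cF$ defines an algebraic foliation, and that the log canonical divisor is not pseudo-effective on the closure of a general leaf. Here the closure is taken on a resolution of the associated fibration, with the preimage of $E^Y$ as boundary. The pullback of $f_V$ to the interior of a very general such closure has maximal variation. This contradicts the induction hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:KK}]
Part (1) follows from Theorem \ref{T:isotri}(1) and \eqref{E:add}. For (2), suppose that $\Var(f_V)=\dim V$. If the Iitaka fibers are klt, then $\cL_\mu=\omega_Y(E^Y)$ is big. In general $K_Y+E^Y$ is pseudo-effective, so $\bar\kappa(V)\ge0$ by Remark \ref{R:abundance}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:proj}]
By \cite[Theorems 1.5 and 1.6]{HP19}, $W$ has a finite cover $A\times N$, \'etale in codimension one, such that $A$ is an abelian variety of dimension $\tilde q(W)$ and the reflexive cotangent sheaf of $N$ is not pseudo-effective. The cotangent bundle of a resolution of $N$ is then not pseudo-effective either. For very general $a\in A$, resolve the map $\{a\}\times N\dashrightarrow V$ and pull back $f_V$. By Theorem \ref{T:VZ}(2) this family has variation zero. So the general fiber of $\mu$ has dimension at least $\dim N=\dim V-\kappa(V)-\tilde q(W)$.
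\end{proof}

\section{Higgs bundles attached to pluricanonical forms}\label{S:Higgs}

\subsection{Notation and integral forms}
An \emph{alteration} is a generically finite surjection from a smooth projective variety. An open set is \emph{big} if its complement has codimension at least two. We use weak positivity of a sheaf $\cE$ in the following form: for every big line bundle $H$ and every $a>0$, there is $b>0$ such that $\Sym^{[ab]}\cE\otimes H^b$ is generically generated by global sections.

For a nonzero rational $m$-canonical form $s$ on a variety $F$ and a prime divisor $P$ over $F$, put
$$a(P,s)=1+\tfrac1m\ord_P(s).$$
This number is unchanged when $s$ is replaced by a power. Under a generically finite pullback it is multiplied by the ramification index. We call $s$ \emph{integrable} if $a(P,s)>0$ for all $P$. For sufficiently divisible $m$, we regard $R_m(F,D)=H^0(F,m(K_F+D))$ as a space of rational forms. It depends only on the log birational class, and its nonzero elements are integrable if $(F,D)$ is klt.

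Now let $W$ be smooth and projective, and let $(F,D)$ be a geometrically integral projective lc pair over $\bbC(W)$. Let $G\subset W$ be a prime divisor, and let $\nu$ generate $\omega_W(G)$ at its generic point. A form $s$ on $F$ is \emph{integral along $G$} if $a(P,s\otimes\nu^m)\ge0$ for every divisor $P$ over the total space that dominates $G$. This is unaffected by birational modifications and generically finite covers of $F$. Let $\cE_m=\cE_m(F,D)$ be the sheaf on $W$ whose sections over an open set are the elements of $R_m(F,D)$ integral along all its prime divisors.

To compute $\cE_m$, replace $(F,D)$ by a log resolution, giving the exceptional divisors coefficient $1$. Choose a projective snc model $f\colon(X,D^X)\to(W,D^W)$, where $D^X$ is the closure $D_h$ of $D$ plus the reduced preimage of $D^W$, and $f$ is a log smooth family off $D^W$. Over a big open set $f$ is toroidal (cf.\ \cite[\S3.1]{WW20}). Since $(X,D^X)$ is lc, on that set we have
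$$\cE_m=f_*\omega_f^m,\qquad \omega_f=\omega_X(D^X)\otimes f^*\omega_W(D^W)^{-1}.$$
In particular $\cE_m$ is coherent and reflexive.

\begin{lemma}\label{L:integral}
Consider dominant morphisms $W'\to W$ of smooth varieties, and prime divisors $G'\subset W'$ whose image has codimension at most one.
\begin{enumerate}
\item Products of integral forms on $F$, and their exterior products on $F^r$, are integral. Integral forms pull back to forms integral along $G'$.
\item After an alteration of $W$, the sheaves $\cE_m$ are weakly positive, and their formation commutes with base change at the generic point of every such $G'$.
\end{enumerate}
\end{lemma}
\begin{proof}
The claim about products on $F$ is immediate. Over the generic points in question, the normalizations of the fiber powers of $X$ and of $X\times_WW'$ are toroidal, hence lc with the induced boundaries. Their relative log canonical sheaves are the pullbacks of $\omega_f^{\boxtimes r}$ and of $\omega_f$. This proves (1).

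By semistable reduction in codimension one (\cite[\S6]{Vie83}, \cite[Theorem 7.17]{KM98}), we may assume that $f$ has reduced fibers over a big open set. Then $X\times_WW'$ is already normal over the generic point of $G'$, and flat base change applies. Moreover $\cE_m$ is the reflexive hull of $f_*\cO_X(m(K_{X/W}+D_h))$. This sheaf is weakly positive because $(X,D_h)$ is lc \cite[Theorem 1.1]{Fuj17}.
\end{proof}

\subsection{Canonical extensions}
Let $Z$ be a smooth, projective, geometrically connected $n$-fold over $\bbC(W)$ with a reduced snc divisor $\Gamma$. After an alteration of $W$, which we always perform, the variation of mixed Hodge structure $H^n(Z\setminus\Gamma)$ is defined off an snc divisor $D^W$ and has unipotent local monodromy. The graded pieces of the Hodge filtration on its canonical extension form a Higgs bundle
$$\cH=\bigoplus_k\cH^k,\qquad\theta\colon\cH^k\to\cH^{k+1}\otimes\Omega_W(\log D^W),$$
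whose formation commutes with dominant base change. We need three standard facts.
\begin{enumerate}
\item[(H1)] Let $h\colon(\cZ,\Gamma+h^{-1}G)\to(W,G)$ be a projective snc model over the generic point of a prime divisor $G$, and let $\Omega^p_h$ be its sheaves of relative log forms. At that point $\cH^k=R^kh_*\Omega_h^{n-k}$, and $\theta$ is the connecting map of the Koszul filtration (\cite{FF14}, \cite[\S3.3]{WW20}). In particular $\cH^0=\cE_1(Z,\Gamma)$.
\item[(H2)] The weight filtration is a filtration of $\cH$ by Higgs subbundles. In each of its graded quotients, the dual of the kernel of $\theta$ is weakly positive (\cite{Zuo00}, \cite{PW16}).
\item[(H3)] Suppose that $\Gamma=\emptyset$, and let $\cV\subset\cH^0$ be an eigenspace of a finite cyclic group acting on $Z$. If the map $\cT_W\to\Hom(\cV,\cH^1)$ given by $\theta$ is injective at the generic point, then $\det\cV$ is big.
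\end{enumerate}
For (H3), Griffiths' formula shows that the Hodge metric on $\det\cV$ has semipositive curvature, and positive curvature at a general point. The metric has logarithmic growth, so its curvature extends as a positive current, and \cite[Theorem 1.2]{Bou02} applies. See also \cite[\S5]{Kol87}.

\subsection{The Higgs bundle of a section}
Let $(F,D)$ be a log smooth $n$-dimensional pair over $\bbC(W)$, and let $0\ne s\in R_m(F,D)$. After an alteration of $W$, there are a generically finite morphism $\pi\colon Z\to F$ and an $n$-form $\omega$ on $Z$ with $\omega^m=\pi^*s$. Let $\Gamma$ be the reduced preimage of those components $P$ of $D$ for which $a(P,s)=0$. We take $(Z,\Gamma)$ as in the previous subsection, and call $(Z,\omega)$ a \emph{root} of $s$. The form $\omega$ is a rational section of $\cH^0$. If $s$ is integrable, then $\Gamma=\emptyset$.

The next proposition is the construction of Viehweg and Zuo \cite{VZ02}. It is the only place in the proof of Theorem \ref{T:VZ} where log smoothness over all of $V$ is used.

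\begin{prop}\label{P:poles}
Let $\psi\colon W\to Y$ be an alteration, let $(F,D)$ be the pullback of the generic fiber of $f_V$, and let $(Z,\omega)$ be a root of $s\in R_m(F,D)$. Suppose that $s$ is integral along a prime divisor $G$ not contracted by $\psi$. Then at the generic point of $G$,
$$\theta^k(\omega)\in\cH^k\otimes\psi^*\Sym^k\Omega_Y(\log E^Y)\qquad\text{for all }k\ge0 .$$
\end{prop}
\begin{proof}
By (H1), $\omega$ is regular as a section of $\cH^0$. If $\psi(G)\subset E^Y$, then $\psi^*\Omega_Y(\log E^Y)=\Omega_W(\log G)$ at the generic point of $G$, and we are done.

Otherwise, near that point $f_V$ pulls back to a log smooth family $f'\colon(U',D')\to W$, and $s$ is a regular section of $L^m$, where $L=\omega_{U'/W}(\lceil D'\rceil)$. Choose a model $\cZ$ as in (H1) with a morphism $\pi\colon\cZ\to U'$. Then $\omega$ defines a regular section of $\pi^*L$, which vanishes over every component $P$ of $D'$ with $a(P,s)>0$. Multiplication by this section therefore gives maps
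$$\pi^*\big(\Omega^p_{U'}(\log\lceil D'\rceil)\otimes L^{-1}\big)\longrightarrow\Omega^p_{\cZ}\big(\log(\Gamma+h^{-1}G)\big).$$
They respect the Koszul filtrations. So they induce maps
$$R^kf'_*\big(\Omega^{n-k}_{U'/W}(\log\lceil D'\rceil)\otimes L^{-1}\big)\longrightarrow\cH^k$$
that commute with the connecting maps and, for $k=0$, send $1$ to $\omega$. By flat base change, the sheaves on the left and their connecting maps are pulled back from $V$. These connecting maps thus take values in $\psi^*\Omega_V$.
\end{proof}

Vanishing of the Higgs field produces vector fields with controlled poles.

\begin{lemma}\label{L:field}
Let $(Z,\omega)$ be a root of $s$. Let $\omega'\ne0$ be a rational section of $\cH^0$, some power of which is a form on $F$. Let $\partial$ be a rational vector field on $W$ with $\theta_\partial(\omega')=0$. Then $\partial$ lifts to a rational vector field $v$ on the total space of $F$ with the following properties.
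\begin{enumerate}
\item Let $P=\{x=0\}$ be a prime divisor on a normal birational model of $F$ dominated by $Z$, and put $a=a(P,\omega')$. Then $x^{\lfloor a\rfloor}v$ is regular and tangent to $P$ at the generic point of $P$.
\item If $P\subset F$ and $a(P,s)=a(P,\omega')=1$, then $v$ is regular along $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Spread $(Z,\Gamma)$ to a log smooth family $\cZ\to T$ over a small affine open set $T\subset W$. Choose local lifts $v_i$ of $\partial$ tangent to $\Gamma$. Up to sign, $\theta_\partial(\omega')$ is the class of the cocycle $\iota_{v_i-v_j}\omega'$. So this cocycle equals $\beta_i-\beta_j$, for local sections $\beta_i$ of $\Omega^{n-1}_{\cZ/T}(\log\Gamma)$. Write $\beta_i=\iota_{u_i}\omega'$ with rational relative vector fields $u_i$. The fields $v_i-u_i$ glue to a rational lift $\tilde v$ of $\partial$. Let $v$ be its trace divided by $\deg\pi$.

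Let $Q=\{z=0\}\subset\cZ$ lie over $P$ with ramification index $e$. At its generic point, $\cT(-\log Q)$ is the pullback of $\cT(-\log P)$, and $\omega'$ is $z^{ea}$ times a generator of the relative log $n$-forms. Hence $u_i\in z^{-ea}\cT(-\log Q)$. The same holds for $v_i$: either $ea\ge1$, or $a=0$ and $Q\subset\Gamma$. Therefore the coefficients of $v$ in a frame of $\cT(-\log P)$ have order at least $-a$. This proves (1).

In case (2), $\pi$ is \'etale along $Q$, the divisor $Q$ is not in $\Gamma$, and $\omega'$ generates $\Omega^n_{\cZ/T}$ there. So $u_i$ and $v_i$ are regular.
\end{proof}

In (2) we used that $Z$ is, geometrically, birational to a component of the cyclic cover defined by $s$. All our roots are taken to be of this kind.

\section{Geometric constructions on minimal models}\label{S:geom}

\subsection{Deformations that are locally trivial over the Iitaka base}\label{SS:rigid}
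Let $T$ be smooth, and let
$$(\cX,\cD)\xrightarrow{\ g\ }\cB\longrightarrow T$$
be a flat projective family of contractions $g_t\colon X_t\to B_t$ of normal varieties. Assume that $(X_t,D_t)$ is lc and that $K_{X_t}+D_t$ is $\Q$-linearly equivalent to a pullback from $B_t$. We shrink $T$ freely. Since $g_*\cO_\cX=\cO_\cB$, there is a map $g_*\cT_\cX(-\log\cD)\to\cT_\cB$, where $\cT_\cX(-\log\cD)$ denotes the derivations tangent to every component of $\cD$. We call the sections of its image sheaf \emph{liftable}.

\begin{prop}\label{P:rigid}
Let $w$ be a liftable vector field on $\cB$ lying over a vector field $\partial$ on $T$. Let $\mathbb D$ be a sufficiently small integral disc of $\partial$ centered at a point $0$, and let $h_t\colon B_0\to B_t$ be the flow of $w$. Then $\mathbb D$ is a union of countably many subsets such that, for $t,t'$ in the same subset, $h_{t'}h_t^{-1}$ is induced by a crepant birational map $(X_t,D_t)\dashrightarrow(X_{t'},D_{t'})$.
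\end{prop}
\begin{proof}
Identify each $B_t$ with $B=B_0$ by $h_t$, and integrate the local lifts of $w$. As $g$ is proper and $B$ is compact, we obtain a finite analytic open cover of $B$ and, over each member, isomorphisms $\phi_{i,t}$ from $(X_0,D_0)$ to $(X_t,D_t)$. They are holomorphic in $t\in\mathbb D$, and $\phi_{i,0}=\mathrm{id}$. On each fiber of $g_0$, the map $\phi_{i,t}^{-1}\phi_{j,t}$ therefore lies in the identity component of the automorphism group.

\emph{Step 1: torsors.} Let $K=\bbC(B)$. The geometric generic fiber of $g_0$ is an lc pair with torsion log canonical class. Its smooth locus minus the boundary thus has $\bar\kappa\ge0$, and is not covered by affine lines. So the identity component of the automorphism group of this pair contains no $\mathbb G_a$, and is semi-abelian by Chevalley's theorem.

Choose a smooth dense open set $B^\circ\subset B$ over which $X_0$ and the components of $D_0$ are flat, and over which this identity component spreads to an open and closed subgroup scheme $\cG$ of the automorphism scheme. We may assume that there is an exact sequence
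$$1\to\bbT\to\cG\to\cA\to1$$
with $\bbT$ a torus and $\cA$ an abelian scheme. The $\cG$-orbits of the $\phi_{i,t}$ glue to a connected component of the analytified scheme of isomorphisms from $(X_0,D_0)$ to $(X_t,D_t)$ over $B^\circ$. This component is algebraic and is a $\cG$-torsor. Over $B^\circ$, the pair $(X_t,D_t)$ is the twist of $(X_0,D_0)$ by this torsor.

\emph{Step 2: the image of $H^1(B^\circ,\cG)$ in $H^1(K,\cG)$ is countable.} Here cohomology is \'etale. Over a smooth base, a rational section of a torsor under an abelian scheme is regular. So $H^1(B^\circ,\cA)$ injects into the torsion group $H^1(K,\cA)$. It is therefore covered by the images of the finite groups $H^1(B^\circ,\cA[N])$, and is countable.

The group $H^1(K,\bbT)$ is killed by the degree $N$ of a splitting field of $\bbT$. Hence $H^1(B^\circ,\bbT)\to H^1(K,\bbT)$ factors through $H^1(B^\circ,\bbT)/N$, a subgroup of the finite group $H^2(B^\circ,\bbT[N])$. The claim follows from the exact sequence. Consequently the generic fibers of the $g_t$ fall into countably many isomorphism classes of pairs over $K$.

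\emph{Step 3: crepancy.} Suppose that the generic fibers of $g_t$ and $g_{t'}$ are isomorphic. On a common resolution, the difference of the pullbacks of $K_{X_t}+D_t$ and $K_{X_{t'}}+D_{t'}$ is vertical and $\Q$-linearly trivial over $B$. So it is the pullback of a $\Q$-Cartier divisor on $B$. Up to sign, the coefficient of a prime divisor $Q$ in the latter is the difference of the two log canonical thresholds over the generic point of $Q$. These thresholds agree, because the two pairs are analytically isomorphic locally over $B$.
\end{proof}

\begin{coro}\label{C:tangent}
Suppose in addition that $T\to V$ is dominant, and that the $(X_t,D_t)$ are crepant birational to good minimal models of the corresponding fibers of $f_V$. Then $\partial$ is tangent to the fibers of $T\dashrightarrow M$.
\end{coro}
\begin{proof}
Otherwise we can choose $\mathbb D$ to inject into $M$, with center over a generic point of $V$. All but countably many points of $\mathbb D$ then lie over generic points. By Proposition \ref{P:rigid}, uncountably many of these are equivalent. This contradicts Lemma \ref{L:moduli}.
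\end{proof}

\subsection{A Torelli-type statement for log canonical pairs}

\begin{prop}\label{P:Torelli}
Assume that $\Var(f_V)>0$. Let $W\to Y$ be an alteration such that the pullback $(F,D)$ of the generic fiber has a good minimal model over $\bbC(W)$. Let $m\ge2$ be sufficiently divisible. Let $s$ be a general member of a finite-dimensional complex vector space that spans $R_m(F,D)$ over $\bbC(W)$. Then $s$ has a root with $\theta(\omega)\ne0$.
\end{prop}
\begin{proof}
Spread the minimal model and its Iitaka fibration to $(\cX,\cD)\to\cB\to T$, with $T\subset W$ open. We take $m$ such that $m(K_{\cX/T}+\cD)$ is the pullback of a relatively very ample line bundle on $\cB$. Let $\tilde\cX$ be a log resolution of $(\cX,\cD)$ whose generic fiber dominates $F$. Let $\tilde\cD$ be the reduced sum of the strict transform of $\cD$ and the exceptional divisors.

The section $s$ defines a divisor $A\subset\cB$, with pullback $\tilde A\subset\tilde\cX$. As $s$ is general, we may assume that $\tilde A$ is smooth, that $\tilde A+\tilde\cD$ is relatively snc, and that $A$ contains no associated point of the quotient $\cQ$ of $\cT_\cB$ by the liftable fields. These conditions survive an \'etale base change of $T$. Choose a root that dominates $\tilde\cX$.

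Suppose that $\theta_\partial(\omega)=0$, and let $v$ be the lift given by Lemma \ref{L:field}. On $\tilde A$ we have $a(P,s)=1+1/m$. For the other prime divisors of $\tilde\cX$, the number $a(P,s)$ is the log discrepancy $a_P$ with respect to $(\cX,\cD)$. Every horizontal prime divisor of $\cX$ appears on $F$. So if $x$ is a local equation of $A$, then $xv$ is regular on $\cX$ and tangent to $\cD$. Thus $v$ descends to a rational vector field $w$ on $\cB$ with $xw$ liftable.

We claim that $w$ is regular. Put $N=\sum_{P\subset\tilde\cD}\lfloor a_P\rfloor P$. By Lemma \ref{L:field}, $v$ is a section of $\cT_{\tilde\cX}(-\log(\tilde\cD+\tilde A))(\tilde A+N)$. Its polar part along $\tilde A$ is the derivation $\phi\mapsto xv(\phi)|_{\tilde A}$, which kills functions from $T$. If $n=\dim F=1$, it is therefore zero. If $n\ge2$, then on a general fiber it is a section $u$ of
$$\cT_{\tilde A_t}(-\log\tilde D_t)(\tilde A+N)\simeq\Omega^{n-2}_{\tilde A_t}(\log\tilde D_t)\otimes L^{-1},\qquad L=\cO(K_{\tilde X_t}+\tilde D_t-N)|_{\tilde A_t}.$$

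We now use Bogomolov's argument. Two general elements $s_1,s_2\in R_m(X_t,D_t)$ restrict to sections of $L^m$. On an alteration of $\tilde A_t$, both $s_1^{1/m}u$ and $s_2^{1/m}u$ are logarithmic forms, hence closed by Deligne's theorem. It follows that $d(s_1/s_2)\wedge u=0$, which means that the derivation $u$ kills $s_1/s_2$. Such ratios give affine embeddings of $B_t$. So $xw$ vanishes along $A$, proving the claim.

The class of $w$ in $\cQ$ is killed by the nonzerodivisor $x$, so $w$ is liftable. By Corollary \ref{C:tangent}, $\partial$ is tangent to the fibers of $T\dashrightarrow M$. Since $\dim M>0$, this cannot hold for every $\partial$.
\end{proof}

\subsection{A big determinant and the fiber product trick}
The core of the next proof is the bigness of the determinant of a direct image. This is due to Kawamata \cite{Kaw85} for $D=0$, and to Kov\'acs and Patakfalvi \cite{KP17} for stable pairs; for klt Calabi--Yau pairs see \cite{Amb05}. The use of cyclic covers and infinitesimal Torelli theorems for this purpose goes back to \cite{Vie83,Kaw85,Kol87}.

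\begin{prop}\label{P:big}
Suppose that $f_V$ has klt Iitaka fibers and that $\Var(f_V)=\dim V$. Then there is an alteration $W\to Y$ with the following property, where $(F,D)$ is the pullback of the generic fiber. For every line bundle $H$ on $W$, there are $r,m>0$ and a nonzero global section of $\cE_m(F^r,D^r)\otimes H^{-1}$ that is integrable on $F^r$.
\end{prop}
\begin{proof}
\emph{Step 1: reduction to a klt pair.} Over $\overline{\bbC(V)}$, take a $\Q$-factorial dlt modification $(F_0,D_0)$ of a good minimal model, with Iitaka fibration $F_0\to B_0$. By assumption $\lfloor D_0\rfloor$ is vertical. So the klt pair $(F_0,D_0-\frac12\lfloor D_0\rfloor)$ is its own good minimal model over a dense open subset of $B_0$. By \cite[Theorem 1.1]{HX13}, it has a good minimal model $F'$ over all of $B_0$.

Let $g\colon F'\to B$ be the map to its relative canonical model, and let $D'$ be the transform of $D_0$. Then $(F',D')$ is crepant birational to $(F_0,D_0)$. For small rational $\delta>0$, put $D''=D'-\delta\lfloor D'\rfloor$. The pair $(F',D'')$ is klt, and $D''$ has the same support as $D'$. Both $K_{F'}+D'$ and $K_{F'}+D''$ are pulled back from $B$, the latter from an ample class.

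Fix a divisible $m\ge2$ with $m(K_{F'}+D'')\sim g^*H_B$ and $H_B$ very ample. Choose $W$ so that these objects are defined over $\bbC(W)$, and so that Lemma \ref{L:integral}(2) holds for $\cE''_j=\cE_j(F',D'')\subset\cE_j(F,D)$. It suffices to prove that $\lambda=\det\cE''_m$ is big. Indeed, $H$ then embeds in a power of $\lambda$, hence in a reflexive tensor power of $\cE''_m$. By Lemma \ref{L:integral}(1), this tensor power embeds in some $\cE_m(F^r,D^r)$, and its nonzero sections are integrable.

\emph{Step 2: choice of a degree.} We claim that for $l\gg0$, a general $A\in|lH_B|$ is tangent to no nonzero element of $S=H^0(B,\cT_B\otimes H_B^4)$. We may work on a very general closed fiber. Choose inductively distinct smooth points $x_1,\dots,x_c$ and covectors $\xi_i$ at $x_i$ such that the functionals $w\mapsto\xi_i(w(x_i))$ form a basis of $S^\vee$. For $l\gg0$, some member of $|lH_B|$ is smooth at each $x_i$ with conormal $\xi_i$. This member and all nearby ones have the required property, and the claim follows by constructibility. Put $N=lm$ and $\epsilon=(m-1)/N\in(0,1)$.

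\emph{Step 3: the Higgs field is injective.} Let $\bbP$ be the bundle of lines in $\cE''_N$, over a big open subset of $W$ on which $\cE''_N$ and $\cE''_m$ are locally free. Let $W'$ be an alteration of a compactification of $\bbP$ over $W$, on which $\cO_\bbP(1)$ becomes an $N$-th power $\cL^N$. Let $s$ be the tautological $N$-canonical form, and $A\subset B$ its divisor. After a further alteration, choose a root $(Z,\omega)$ of $s$ over a log resolution of $(F',D'')$, equivariant for the cyclic Galois group. We have $\Gamma=\emptyset$, and we regard $\omega$ as a rational section of $\cH^0\otimes\cL$.

For a rational section $\sigma$ of $m(K_{F'}+D'')$, the $n$-form $\omega_\sigma=\sigma\omega^{1-m}$ satisfies
\begin{equation}\label{E:sigma}
a(P,\omega_\sigma)=a_P+\ord_P(\sigma).
\end{equation}
Here $\ord_P(\sigma)$ is the order of $\sigma$ as a section of this line bundle, and $a_P$ is the log discrepancy with respect to the klt pair $(F',D''+\epsilon g^*A)$. Thus $a_P>0$ always, and $a_P\le1$ for $P\subset F'$. So $\omega_\sigma$ is holomorphic on $Z$ exactly when $\sigma\in R_m(F',D'')$. These forms make up the generic fiber of an eigenspace $\cV\subset\cH^0$.

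Suppose that a nonzero vector field $\partial$ on a small open set $T\subset W'$ satisfies $\theta_\partial(\cV)=0$. Spread $g$ to $(\cX,\cD')\to\cB\to T$. Let $(\sigma_i)$ be a basis of $R_m(F',D'')$, and let $v_i$ be the lift of $\partial$ that Lemma \ref{L:field} attaches to $\omega_{\sigma_i}$. By \eqref{E:sigma}, $\sigma_i^2v_i$ is regular on $\cX$ and tangent to $\cD'+g^*A$. So $v_i$ descends to a field $w_i$ on $\cB$, with $\sigma_i^2w_i$ regular and tangent to $A$.

On a very general fiber, $\sigma_i^2\sigma_j^2(w_i-w_j)$ is an element of $S$ tangent to $A$. It vanishes by Step 2. The $\sigma_i$ have no common zero, so the $w_i$ are all equal to one regular liftable field $w$, which is tangent to $A$.

By Corollary \ref{C:tangent} for the boundary $\cD'$, the field $\partial$ is tangent to the fibers of $T\to W$. Along a very general integral disc the pair $(F',D'')$ is therefore constant, while the divisors $A_t$ are pairwise distinct. The flow of $w$ consists of automorphisms $h_t$ of $B$ with $h_t(A_0)=A_t$. By Proposition \ref{P:rigid} for the boundary $D''$, uncountably many automorphisms of $B$ are induced by crepant birational self-maps of $(F',D'')$. But these self-maps act on $R_m(F',D'')=H^0(B,H_B)$ through a finite group \cite[Theorem 1.1]{FG14}. So no such $\partial$ exists, and $\det\cV$ is big by (H3).

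\emph{Step 4: conclusion.} Multiplication by $\omega^{m-1}$ maps $\cV$ generically isomorphically to the pullback of $\cE''_m$ twisted by $\cL^{m-1}$. By (H1) and Lemma \ref{L:integral}, this map is regular along every prime divisor of $W'$ lying over a divisor of $\bbP$. Let $H_W$ be ample on $W$. Some power of $\det\cV$ contains its pullback. Taking determinants and then the norm to $\bbP$, we obtain a nonzero section of $\lambda^a\otimes H_W^{-b}\otimes\cO_\bbP(c)$ with $a,b,c>0$. This is a nonzero map
$$\Sym^{[c]}\cE''_N\longrightarrow\lambda^a\otimes H_W^{-b}.$$
The source is weakly positive, so the target is pseudo-effective. Hence $\lambda$ is big.
\end{proof}

\section{Construction of the Viehweg--Zuo sheaves}\label{S:VZ}

\subsection{Symmetric differentials from Higgs fields}
Let $(\cH,\theta)$ be a Higgs bundle on $W$ as in Section \ref{S:Higgs}, let $\cA$ be a line bundle, and let $\omega\ne0$ be a rational section of $\cH^0\otimes\cA^{-1}$. Let $k\ge0$ be the largest integer with $\theta^k(\omega)\ne0$. In a local frame of $\cH^k\otimes\cA^{-1}$, the \emph{components} of $\theta^k(\omega)$ are rational symmetric $k$-differentials.

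\begin{lemma}\label{L:extract}
For every big line bundle $H$ and every $a>0$, there are $b>0$ and a nonzero rational section $\alpha$ of
$$\Sym^{abk}\Omega_W\otimes\cA^{-ab}\otimes H^b$$
that is, locally on a big open set, a homogeneous polynomial of degree $ab$ with regular coefficients in the components of $\theta^k(\omega)$.
\end{lemma}
\begin{proof}
Take the lowest step of the weight filtration that contains $\theta^k(\omega)$, and project to its graded quotient. The image is a nonzero rational section $\xi$ of $\cK\otimes\cA^{-1}\otimes\Sym^k\Omega_W$, where $\cK$ is the kernel of the Higgs field in that quotient. On a big open set $\cK$ is a subbundle.

By (H2), $\Sym^{[ab]}\cK^\vee\otimes H^b$ is generically generated for some $b$. Evaluate its global sections on $\xi$, multiplying in the symmetric algebra of $\Omega_W$. This algebra is a domain, so some value $\alpha$ is nonzero.
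\end{proof}

The \emph{norm} of a rational symmetric differential under an alteration is the product of its conjugates. It is nonzero if the differential is. Its poles along a prime divisor are controlled by the prime divisors that dominate it.

\subsection{The two cases}

\begin{proof}[Proof of Theorem \ref{T:VZ}(2)]
Choose an alteration $\psi\colon W\to Y$ as in Lemma \ref{L:integral}(2) and Proposition \ref{P:Torelli}. We write $H$ also for its pullbacks, which are big. Fix a divisible $m_0$ such that $\bigoplus_jR_{jm_0}(F,D)$ is generated in degree one, and fix $a>0$. By weak positivity of $\cE_{m_0}$, there is $c>0$ such that $\cE_m\otimes H^c$ is generically generated, where $m=acm_0$. Let $s$ be a general global section.

After a further alteration we have $H^c=\cA^{-m}$ for a line bundle $\cA$, and $s$ has a root $\omega$, which is a rational section of $\cH^0\otimes\cA^{-1}$. By Proposition \ref{P:Torelli} we may assume $k\ge1$.

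Along prime divisors not contracted by $\psi$, the form $s$ remains integral in local frames of $\cA$. By Proposition \ref{P:poles}, the components of $\theta^k(\omega)$ lie in $\psi^*\Sym^k\Omega_Y(\log E^Y)$ there. Let $\alpha$ be given by Lemma \ref{L:extract}. The norm of $\alpha^m$ is then a nonzero global section of $\Sym^i\Omega_Y(\log E^Y)\otimes H^j$, with
$$\frac ji=\frac{abc+bm}{abkm}\le\frac2a .$$
Since $a$ is arbitrary, this proves the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:VZ}(1)]
Choose a smooth locally closed subvariety of $V$ that contains a generic point and is generically finite and dominant over $M$. The restriction of $f_V$ to it has maximal variation and klt Iitaka fibers. Proposition \ref{P:big} gives an alteration $W\to M$ and a nonzero integrable section $s$ of $\cE_m(F^r,D^r)\otimes H^{-1}$.

On a further alteration $Y^\sharp\to W$ we have $H=\cA^m$, and $s$ has a root $(Z^\sharp,\omega)$ with $\Gamma=\emptyset$. Let $\cH^\sharp$ be its Higgs bundle. Lemma \ref{L:extract} with $a=2m$ gives a nonzero rational section $\alpha^\sharp$ of $\Sym^{abk}\Omega_{Y^\sharp}\otimes H^{-b}$. Let $\alpha$ be its norm to $M$.

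Along prime divisors not contracted in $M$, the section $\omega$ of $(\cH^\sharp)^0\otimes\cA^{-1}$ is regular, and $\theta$ has logarithmic poles. So $\alpha$ has at most logarithmic poles in codimension one. In particular $k>0$, because negative powers of $H$ have no sections.

It remains to bound the poles of $\mu^*\alpha$. Choose an alteration $\psi\colon Y'\to Y$ with a morphism $\eta\colon Y'\to Y^\sharp$ over $M$. By Lemma \ref{L:moduli}, the generic fibers pulled back from $Y$ and from $Y^\sharp$ are geometrically log birational. Enlarging $Y'$, we may assume that they are log birational over $\bbC(Y')$. Then $s$ becomes an integrable log pluricanonical form on the pullback of the generic fiber of the log smooth family
$$f^r_V\colon(U,D^U)\times_V\cdots\times_V(U,D^U)\longrightarrow V .$$
Choose a root $Z'$ for this family that maps birationally to the pullback of $Z^\sharp$, altering $Y'$ again if necessary. Both variations of Hodge structure are pure, and $\eta^*\cH^\sharp$ is a direct summand of the Higgs bundle of $Z'$.

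Let $G'\subset Y'$ be a prime divisor not contracted by $\psi$. Since $M$ is adapted, the images of $G'$ in $M$, $W$ and $Y^\sharp$ have codimension at most one. So $s$ is integral along $G'$ in a local frame of $\cA$, by Lemma \ref{L:integral}(1). By Proposition \ref{P:poles} for $f_V^r$, the components of $\theta^k(\omega)$ pull back into $\psi^*\Sym^k\Omega_Y(\log E^Y)$ along $G'$. Hence $\eta^*\alpha^\sharp$ is regular along $G'$ as a section of $\psi^*\Sym^{abk}\Omega_Y(\log E^Y)\otimes H^{-b}$.

The norm of $\eta^*\alpha^\sharp$ to $Y$ is therefore a regular twisted logarithmic differential. This norm is a power of $\mu^*\alpha$, because $\bbC(Y)$ and $\bbC(Y^\sharp)$ are linearly disjoint over $\bbC(M)$. By Gauss's lemma, $\mu^*\alpha$ itself is regular.
\end{proof}

\section{A non-isotrivial family over an elliptic curve}\label{S:example}

The root system of a sextic del Pezzo surface is $A_1\times A_2$. Accordingly, a fibration in such surfaces comes with a double and a triple cover of its base; see \cite{Kuz17}. We translate one cover while fixing the other. The two kinds of singular points of the fibers stay apart, so the total space remains smooth when the branch points collide.

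\subsection{Sextic del Pezzo surfaces containing a fixed elliptic curve}
Let $J$ be an elliptic curve with origin $o$, and let $\tau\in J$ have order six. The \emph{sum} of a divisor class on $J$ is taken in the group law. Put $\bbP^1=J/\pm1$ and $\bbP^2=|3o|$. The points of $\bbP^2$ are the unordered triples $\beta=\{b_1,b_2,b_3\}$ with sum zero. Let $\Sigma_2\subset\bbP^1$ be the image of $J[2]$. Let $\Sigma_3\subset\bbP^2$ be the cuspidal curve of non-reduced triples.

\begin{lemma}\label{L:dP}
There is a flat projective family $\cS\to\bbP^1\times\bbP^2$ of Du Val del Pezzo surfaces of degree six, with a relative anticanonical divisor $\cC\simeq J\times\bbP^1\times\bbP^2$, such that the following hold.
\begin{enumerate}
\item The fibers are smooth off the two divisors $\Sigma_2\times\bbP^2$ and $\bbP^1\times\Sigma_3$. Except over the cusps of $\Sigma_3$, near any singular point of a fiber $\cS$ has the analytic equation $xy+z^2=h$, where $h$ is a reduced local equation of just one of these two divisors.
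\item On a smooth fiber over $(\pm a,\beta)$, the two classes of twisted cubics restrict to $J$ with sums $a$ and $-a$. The three classes of conics restrict with sums $b_1,b_2,b_3$.
\item The group $\Z/6$ acts on $(\cS,\cC)$, by translation by $\tau$ on $J$ and by $(\pm a,\{b_i\})\mapsto(\pm(a+3\tau),\{b_i+2\tau\})$ on the base.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(a,\beta)\in J\times\bbP^2$, embed $J$ in a plane by the line bundle of degree three with sum $a$. Blow up the length three subscheme $\sum_i[a-b_i]$ of $J$, and let $S_{a,\beta}$ be the anticanonical model. Both operations commute with base change. They give a flat family $\cS'\to J\times\bbP^2$, with an anticanonical divisor $\cC'$ that is a constant copy of $J$ in the smooth locus of the fibers.

Let $\ell,e_1,e_2,e_3$ be the usual basis of the Picard group of the minimal resolution. The blow-up is singular exactly when $\beta\in\Sigma_3$. It then has one singular point $q$, which is a node except over the cusps. The anticanonical map contracts a curve exactly when $\ell-e_1-e_2-e_3$ is trivial on $J$, that is, when $2a=0$. It then produces a node $p$. This class is orthogonal to all $e_i-e_j$. So the points $p$ and the points $q$ form disjoint closed subsets of $\cS'$.

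On a smooth fiber, the classes $\ell$, $2\ell-\sum e_i$ and $\ell-e_i$ have sums $a$, $-a$ and $b_i$. This will give (2). The second class contracts the lines $\ell-e_j-e_k$, which meet $J$ at the points $-a-b_i$. Hence there is an isomorphism $S_{a,\beta}\simeq S_{-a,\beta}$ that is the identity on $J$, and it is unique with this property. These isomorphisms define a crepant birational involution $\iota$ of $(\cS',\cC')$.

Let $G$ be a prime divisor of the base. Over its generic point, the vertical lc places of $(\cS',\cC'+\cS'_G)$ are $\cS'_G$ and the toroidal divisors over $\cC'\cap\cS'_G$. The fibers over $G$ of the latter are ruled over $J$, while those of $\cS'_G$ are rational. So $\iota$ contracts no divisor. As it preserves the relatively ample divisor $\cC'$, it is biregular.

If $2a=0$ and $\beta$ is general, the $e_i$ are the only $(-1)$-curves on the minimal resolution. So $\iota$ descends to an automorphism of the plane fixing $J$ pointwise. Thus $\iota$ acts trivially on the fibers over $2a=0$. The quotient $\cS=\cS'/\iota$ is therefore a flat family over $\bbP^1\times\bbP^2$ whose pullback is $\cS'$. Translation by $\tau$ sends $a-b_i$ to $(a+3\tau)-(b_i+2\tau)$ and commutes with $\iota$. This gives (3).

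Any deformation of a node has the form $xy+z^2=h$, where $h$ vanishes exactly where the node persists. So for (1) it remains to see that $h$ is reduced, which can be checked at general points of the two divisors. Over $2a\ne0$, the space $\cS'$ is the blow-up of a smooth variety along a smooth center. This settles $q$.

For $p$, suppose that $h$ vanishes to order $j$ along $\Sigma_2$. Let $t$ be a local coordinate on $J$ at a point of $J[2]$. The blow-up family is a small resolution of $xy+z^2=t^{2j}$. So the $(-2)$-curve lifts over $\bbC[t]/(t^j)$, and its class is trivial on $J$ to that order. This class has sum $-2a$, which vanishes to first order only. Hence $j=1$.
\end{proof}

\subsection{The family}

\begin{proof}[Proof of Theorem \ref{T:example}]
\emph{Step 1: construction.} Let $V$ be an elliptic curve not isogenous to $J$. Let $\epsilon\in V$ have order six, and put $E=V/\langle\epsilon\rangle$.

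The group $\Z/6$ has two fixed points on $\bbP^1$, given by $2a=3\tau$. It has three on $\bbP^2$, namely the triples $\{b,b+2\tau,b+4\tau\}$ with $3b=0$. So it acts diagonally, in coordinates whose coordinate points lie off $\Sigma_2$ and $\Sigma_3$. In particular, these divisors contain no orbit of the diagonal tori. Eigenfunctions for translation by $\epsilon$ give nonconstant equivariant morphisms
$$\alpha\colon V\to\bbP^1,\qquad\beta\colon V\to\bbP^2$$
that meet the open orbits. Compose them with general elements of the tori. By Kleiman's transversality theorem, $\alpha^*\Sigma_2$ and $\beta^*\Sigma_3$ are then reduced divisors. They are the preimages of nonempty finite sets $\Delta_2,\Delta_3\subset E$.

Pull back $(\cS,\cC)$ by
$$V\times V\to\bbP^1\times\bbP^2,\qquad(e,v)\mapsto(\alpha(e),\beta(e+v)).$$
Let $(U,D^U)\to E\times V$ be the quotient by the free action of $\Z/6$ covering $e\mapsto e+\epsilon$, and let $f_V$ be the projection to $V$. At a singular point of a fiber over $E\times V$, the local equation is $xy+z^2=h(e,v)$ with $\partial h/\partial e\ne0$, by Lemma \ref{L:dP}(1). Hence $f_V$ is smooth.

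We have $D^U=A\times V$, where $A=(J\times V)/\langle(\tau,\epsilon)\rangle$ is an abelian surface. So the family is log smooth. The class $K_{U_v}+A$ is trivial on the fibers of $U_v\to E$, so it is pulled back from $E$. It is also trivial on $A$, and $A\to E$ has connected fibers. Thus $K_{U_v}+A\sim0$.

\emph{Step 2: the generic fiber over $E$.} Let $(S,C)$ be the generic fiber of $(U_v,A)\to E$, a pair over $K=\bbC(E)$. Taking sums, a Galois invariant divisor class of degree $d$ on $C_{\bar K}$ gives a morphism $u\colon V\to J$ with $u(e+\epsilon)=u(e)+d\tau$. This morphism is constant, so $6\mid d$.

Hence every closed point of $C$ has degree at least six. Moreover, no class of conics or of twisted cubics is Galois invariant, so the Galois group is transitive on each of these two sets. They span $\Pic(S_{\bar K})_\Q$, and each has sum $-K_S$. Therefore $\Pic(S)=\Z K_S$.

\emph{Step 3: rigidity.} Let $\phi\colon(U_v,A)\dashrightarrow(U_{v'},A)$ be crepant birational. Both projections to $E$ have rational general fiber, so $\phi$ covers an automorphism $\gamma$ of $E$. It induces a crepant birational map $(S,C)\dashrightarrow(S',C')$ of generic fibers. We show that this is an isomorphism, by the classical Noether--Fano argument.

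At a point of indeterminacy on $S$, some curve of $S'$ is centered, and that curve has log discrepancy at most one. So the point lies on $C$. Let $|-K_{S'}|$ pull back to a mobile subsystem of $|-nK_S|$. Its base points, including infinitely near ones, have degrees $d_i\ge6$ and multiplicities $r_i$ satisfying
$$\sum d_ir_i^2=6(n^2-1),\qquad\sum d_ir_i=6(n-1).$$
The second equation gives $r_i\le n-1$. The first then gives $n^2-1\le(n-1)^2$, so $n=1$. There are no base points, and since $K_S^2=K_{S'}^2$ the map is an isomorphism.

\emph{Step 4: variation.} The Galois sets of twisted cubic classes and of conic classes on $S$ define a double and a triple cover of $E$. By Lemma \ref{L:dP}(2) and the transversality in Step 1, their branch loci are exactly $\Delta_2$ and $\Delta_3-\bar v$, where $\bar v$ is the image of $v$ in $E$. Step 3 therefore gives
$$\gamma(\Delta_2)=\Delta_2,\qquad\gamma(\Delta_3-\bar v)=\Delta_3-\bar v' .$$
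The first equation leaves finitely many $\gamma$. For given $v$, the second then leaves finitely many $v'$. Hence $\Var(f_V)=1$.
\end{proof}

\end{document}
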